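\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Averaging Principle for Stochastically Driven Couette Flow in 2D via the Reynolds Stress}
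\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arbon and Bedrossian proved an averaging principle for the stochastic Navier-Stokes equations near Couette flow on $\T\times[-1,1]$ with Navier boundary conditions. We give a short, self-contained proof of a stronger statement. The $x$-dependent modes act on the mean vorticity only through the Reynolds stress, which is quadratic in the velocity and therefore gains twice from inviscid damping. It follows that the slow process and the averaged process both stay close to the same solution of the heat equation. The proof uses one energy functional, equivalent to the enstrophy, and needs no time discretization, auxiliary processes, ergodic theorem or hypocoercivity. It covers the whole range of scaling parameters, and gives convergence in $L^2$ instead of $H^{-\theta}$. On the diffusive time scale the rate is $\nu^{1/6-}$, where the original exponent is below $1/72$.
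\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $I=(-1,1)$. We study the randomly forced vorticity equation on $\T\times I$,
\begin{equation}\label{NS}
\begin{cases}
dw=(\nu\Delta w-v\cdot\nabla w)\,dt+\nu^{5/6}\Phi\,dV_t+\eps\Psi\,dW_t,\qquad \eps\coloneqq\nu^{2/3+\alpha},\\
v=\nabla^\perp\Delta^{-1}w,\qquad w|_{y=\pm1}=1,\qquad w(0)=1+\W_{in}(y)+\omega_{in}(x,y).
\end{cases}
\end{equation}
The viscosity is $\nu\in(0,1)$, $\nabla^\perp=(\partial_y,-\partial_x)$, and $\Delta^{-1}$ carries Dirichlet conditions. The first noise does not depend on $x$, and the second has mean zero in $x$. The Couette flow is $w=1$, $v=(y,0)$.

As in \cite{AB}, write $w=1+\W+\omega_0+\omega_{\neq}$, where
\begin{equation}\label{SHE}
d\W=\nu\partial_y^2\W\,dt+\nu^{5/6}\Phi\,dV_t,\qquad \W|_{y=\pm1}=0,\qquad \W(0)=\W_{in},
\end{equation}
$\omega_0$ does not depend on $x$, and $\omega_{\neq}$ has mean zero in $x$. For a profile $q(y)$, let $\I q$ be its primitive with mean zero on $I$. The linearization at the shear flow with vorticity $1+q$ is
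\[
L_q\coloneqq\nu\Delta-y\partial_x+B_q,\qquad B_qf\coloneqq-(\I q)\,\partial_xf+q'\,\partial_x\Delta^{-1}f .
\]
Give $\T=\R/2\pi\Z$ total mass one, and let $P_{\neq}$ subtract the mean in $x$. Then \eqref{NS} becomes
\begin{equation}\label{system}
\begin{cases}
\partial_t\omega_0=\nu\partial_y^2\omega_0-b_0(\omega_{\neq}),\\
d\omega_{\neq}=\big(L_{\W+\omega_0}\,\omega_{\neq}-b_{\neq}(\omega_{\neq})\big)dt+\eps\Psi\,dW_t,
\end{cases}
\end{equation}
with homogeneous Dirichlet conditions. Here, with $\phi=\Delta^{-1}f$,
\[
b_0(f)\coloneqq-\partial_y\int_\T(\partial_x\phi)f\,dx,\qquad b_{\neq}(f)\coloneqq P_{\neq}(\nabla^\perp\phi\cdot\nabla f).
\]

Arbon and Bedrossian \cite{AB} treat \eqref{system} as a fast-slow system. They show that, after rescaling, $\omega_0$ is close to the solution $\bar\omega_0$ of a closed equation in which $b_0$ is averaged against a Gaussian invariant measure. Our proof of their theorem starts from Taylor's identity \cite{Taylor},
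\begin{equation}\label{taylor}
\int_\T(\partial_x\phi)f\,dx=\partial_yR(f),\qquad R(f)\coloneqq\int_\T\partial_x\phi\,\partial_y\phi\,dx,
\end{equation}
which is the $x$-average of $\phi_x\Delta\phi=\partial_y(\phi_x\phi_y)+\frac12\partial_x(\phi_x^2-\phi_y^2)$. The Reynolds stress $R(f)$ vanishes at $y=\pm1$, and $b_0=-\partial_y^2R$.

The idea is as follows. The noise injects enstrophy into $\omega_{\neq}$ at rate $\eps^2$. By inviscid damping, the square of the velocity, and hence $R$, is $O(\eps^2)$ on average in time. The heat semigroup absorbs both derivatives in $\partial_y^2R$ at the cost of $\nu^{-1}$ and a logarithm. So the nonlinearity moves $\omega_0$ by at most about $\eps^2/\nu$, and likewise for $\bar\omega_0$. This is smaller than the error that the theorem allows, so the two processes never have to be compared directly.

\subsection{Assumptions and Set-Up}\label{setup}

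We write $\|\cdot\|$ for the $L^2$ norm, and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product and the pairing of $H^{-1}$ with $H^1_0$. Let $L^2_{\neq}=P_{\neq}L^2(\T\times I)$ and $\V=H_0^1\cap L^2_{\neq}$. The functions $e_j(y)=\sin(\frac{j\pi}{2}(y+1))$, $j\geq1$, form an orthonormal basis of $L^2(I)$, with $-e_j''=\lambda_je_j$ and $\lambda_j=(j\pi/2)^2>1$. Sobolev norms on $I$ are spectral, $\|g\|_{H^r}^2=\sum_j\lambda_j^r|\langle g,e_j\rangle|^2$, and $H^3$ is the space on which this is finite for $r=3$. It contains $H^3_0$.

The processes $V$ and $W$ are independent cylindrical Wiener processes on the real spaces $L^2(I)$ and $L^2_{\neq}$. We assume throughout that
\begin{equation}\label{noise}
\Phi:L^2(I)\to H^3\quad\text{and}\quad\Psi:L^2_{\neq}\to L^2_{\neq}\quad\text{are Hilbert-Schmidt},
\end{equation}
with Hilbert-Schmidt norms $\|\Phi\|$ and $\|\Psi\|$. The data $\W_{in}\in H^3$ and $\omega_{in}\in L^2$ are deterministic. Then \eqref{NS} has a unique global solution (Appendix \ref{appA}). In \cite{AB}, $\omega_{in}$ and $\Psi$ are measured in the stronger norm
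\[
\|f\|_{\Hh}^2=\|\langle\partial_x\rangle^mf\|^2+\|\nu^{1/3}\partial_y\langle\partial_x\rangle^{m-1/3}f\|^2,\qquad m\in(2/3,1).
\]

Let $c_0\in(0,1)$ be the absolute constant fixed in Lemma \ref{linear}, and set
\[
\Q\coloneqq\{\eta+\zeta:\ \|\eta\|_{H^3}\leq2c_0,\ \|\zeta\|\leq2c_0\nu^{1/2}\}\subset L^2(I),\qquad
\sigma\coloneqq\inf\{t\geq0:\|\W(t)\|_{H^3}\geq2c_0\}.
\]
For $q\in\Q$, the frozen equation
\begin{equation}\label{frozen}
dZ=L_qZ\,dt+\eps\Psi\,dW_t
\end{equation}
has a unique invariant measure $\mu_q$ (Section \ref{sec:frozen}). The averaged equation is
\begin{equation}\label{averaged}
\partial_t\bar\omega_0=\nu\partial_y^2\bar\omega_0-\int b_0\,d\mu_{\W+\bar\omega_0},\qquad\bar\omega_0|_{y=\pm1}=0,\qquad\bar\omega_0(0)=\omega_0(0).
\end{equation}
It is solved in the mild sense up to time $\sigma$, after which $\bar\omega_0$ is held constant.

Finally, the scaling parameters satisfy
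\begin{equation}\label{scaling}
\alpha>1/12,\qquad\beta>0,\qquad\gamma\in[0,1/3),\qquad2\alpha-\beta+\gamma/2=1/3,
\end{equation}
and the rescaled processes are
\[
X^\nu_t=\nu^{-1/2-\beta}\omega_0(\nu^{\gamma-1}t),\qquad
\bar X^\nu_t=\nu^{-1/2-\beta}\bar\omega_0(\nu^{\gamma-1}t),\qquad
Y^\nu_t=\nu^{-1/2-\alpha}\omega_{\neq}(\nu^{\gamma-1}t).
\]
These are the processes of \cite{AB}; Remark \ref{same} checks this for $\bar X^\nu$.

\subsection{The Main Result}

The averaging principle of \cite{AB} has a qualitative form and a quantitative form. We prove both in $L^2$, which answers the question about the topology raised in \cite[Remark 1.5]{AB}.

\begin{theorem}\label{qual}
Assume \eqref{scaling} and $\|\W_{in}\|_{H^3}\leq c_0$. Suppose that $\|X_0^\nu\|=o(\nu^{-\beta})$ and $\|Y_0^\nu\|=o(\nu^{-1/12})$ as $\nu\to0$. Then for all $T>0$ and $p\geq1$,
\[
\lim_{\nu\to0}\E\sup_{t\in[0,T]}\|X_t^\nu-\bar X_t^\nu\|^p=0.
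\]
\end{theorem}

\begin{theorem}\label{quant}
Assume \eqref{scaling}, and let $T>0$ and $0<\kappa\leq\min\{\alpha-\frac1{12},\frac1{12}\}$. There is $\nu_0=\nu_0(\kappa,T,\|\Phi\|,\|\Psi\|)>0$ with the following property. If $\nu<\nu_0$ and
\begin{equation}\label{data}
\|\W_{in}\|_{H^3}\leq c_0,\qquad\|X_0^\nu\|\leq c_0\nu^{-\beta},\qquad\|Y_0^\nu\|\leq\nu^{-1/12},
\end{equation}
then $\bar X^\nu$ is well defined on $[0,T]$, and for all $p\geq1$,
\begin{equation}\label{rate}
\Big(\E\sup_{t\in[0,T]}\|X_t^\nu-\bar X_t^\nu\|^p\Big)^{1/p}\leq C(p,\kappa,\beta)\,\nu^{\frac16-\frac\gamma2-\kappa}.
\end{equation}
The same bound holds with $e^{\nu^\gamma t\partial_y^2}X_0^\nu$ in place of $\bar X_t^\nu$.
\end{theorem}

\begin{remark}
Since $\|\cdot\|_{H^{-\theta}}\leq\|\cdot\|\leq\|\cdot\|_{\Hh}$, Theorem \ref{qual} contains \cite[Theorem 1.2]{AB}. That statement leaves the dependence of the data on $\nu$ implicit. Some restriction is needed, because the invariant measure is constructed there only when $\nu^\beta X$ is small. Theorem \ref{qual} covers fixed data, bounded data, and the growth by a small power of $\nu^{-1}$ allowed in the proofs of \cite{AB}.
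\end{remark}

\begin{remark}
A heuristic in \cite[Remark 1.6]{AB} suggests that the nonlinearity contributes at order one to $\bar X^\nu$, while allowing that there may be further cancellation. There is: by Proposition \ref{prop:avg}, the contribution tends to zero. We do not claim that $\bar X^\nu$ approximates $X^\nu$ better than the heat flow does, and we do not reach the rate $\nu^{1/3-\gamma/2}$ posed as a question in \cite[Remark 1.5]{AB}.
\end{remark}

The case $\gamma=0$ gives \cite[Theorem 1.3 and Corollary 1.7]{AB}, without their hypothesis on $|\partial_y|^aX_0^\nu$.

\begin{corollary}\label{cor}
Let $\gamma=0$, $\alpha>1/6$, $\beta=2\alpha-1/3$, $\theta\in(0,1]$, $a\in(0,1)$, $T>0$, and $\alpha'=\frac1{36}\min\{\frac\theta6\frac a{1+2a},\beta,\alpha\}$. If $\nu<\nu_0(T,\|\Phi\|,\|\Psi\|)$ and
\[
\|\W_{in}\|_{H^3}\leq c_0,\qquad\|X_0^\nu\|_{\Hh}\leq c_0\nu^{-\alpha'/2},\qquad\|Y_0^\nu\|_{\Hh}\leq c_0\nu^{-\alpha'/4},
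\]
then
\[
\E\sup_{t\leq T}\|X_t^\nu-\bar X_t^\nu\|_{H^{-\theta}}
=\nu^{-\frac12-\beta}\,\E\sup_{t\leq T/\nu}\|\omega_0-\bar\omega_0\|_{H^{-\theta}}
\leq C(\alpha)\nu^{\frac1{12}}\leq C(\alpha)\nu^{\frac\theta{12}\frac a{1+2a}}.
\]
\end{corollary}

\subsection{Literature Review}

\subsubsection{Quantitative Stability}

Unforced shear flows near Couette are stable under Sobolev perturbations of size $\nu^{1/2}$. This was proved on $\T\times\R$ in \cite{BVW}, and in the channel with Navier conditions by Bedrossian, He, Iyer and Wang \cite{BHIW}. For Couette flow itself in the channel, Wei and Zhang \cite{WZ} reach $\nu^{1/3}$ with smoother data.

The energy of \cite{BHIW}, on which \cite{AB} is built, combines a hypocoercive functional with a singular integral operator that detects inviscid damping. Up to a constant factor, our operator $J_k$ is that operator. The idea of inserting it in the energy, and the formula for its commutator with $\partial_y$, are due to \cite{BHIW}. We write it as a series of Hilbert transforms, which makes its boundedness immediate, and we prove all the estimates we need. We discard the hypocoercive terms. Interpolation between inviscid damping and viscosity gives decay at the rate $\nu^{1/2}$. This is slower than the optimal $\nu^{1/3}$, but it suffices when $\alpha>1/12$. The principle that mixing implies enhanced dissipation is well known; see \cite{CKRZ,CDE}.

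Masmoudi, Raees and Zhao \cite{MRZ} recently studied deterministic forcing on $\T\times\R$. As is usual in the deterministic theory, they write the equation of the mean flow in terms of the Reynolds stress. They also lose a logarithm to the borderline singularity of the heat semigroup, as we do in Lemma \ref{duhamel}.

\subsubsection{Fast-Slow Systems}

The only earlier proof of the averaging principle for \eqref{system} that we know is the one in \cite{AB}. It first removes $b_{\neq}$, in the spirit of \cite{DP}, and then freezes the slow variables on short intervals, following Khasminskii \cite{Kh}. This requires two auxiliary systems, H\"older estimates in time and a decorrelation estimate, in addition to the linear and nonlinear estimates of \cite{BHIW}.

From \cite{AB} we keep the formulation of the problem, the use of stopping times and exponential martingale bounds, the enstrophy bound on the exceptional event, and the construction of $\bar\omega_0$ as a fixed point. Such martingale bounds, including versions with an exponential weight in time, are standard for the stochastic Navier-Stokes equations \cite{KS,Ma}.

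\subsubsection{Reynolds Stresses in the Physics Literature}

Equation \eqref{averaged} is a quasilinear closure of the kind used for zonal jets \cite{FI}. Bouchet, Nardini and Tangarife \cite{BNT} observed that, because of the Orr mechanism, the mean Reynolds stress of the forced linearized equation stays finite as the dissipation vanishes. Explicit computations for unbounded Couette flow are given in \cite{SY}. The bound on $\bar R$ in Proposition \ref{prop:frozen} is a version of this observation. Our contribution is to show that it holds along the nonlinear flow, on average over short time windows, and that it implies the theorem of \cite{AB}.

\subsection{Outline}

We work in the original variables, and write
\[
h\coloneqq\nu^{-1/2}
\]
for the length of a time window. Let $\Hi g(y)=\frac1\pi\,\mathrm{p.v.}\int_I\frac{g(z)}{y-z}\,dz$ be the Hilbert transform restricted to $I$. It is skew-adjoint on $L^2(I)$, with norm at most $1$. For $k\in\Z\setminus\{0\}$ define
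\begin{equation}\label{defJ}
J_kg\coloneqq ik\sum_{j\geq1}\frac{e_j\,\Hi(e_jg)}{k^2+\lambda_j},\qquad A_k\coloneqq1+\tfrac18J_k,\qquad\nabla_k\coloneqq(ik,\partial_y).
\end{equation}
For $f=\sum_{k\neq0}f_k(y)e^{ikx}$, let $Af=\sum_k(A_kf_k)e^{ikx}$; this is real when $f$ is. With $\phi=\Delta^{-1}f$, the energy and the dissipation are
\[
\Ee(f)\coloneqq\langle Af,f\rangle,\qquad\D(f)\coloneqq\sum_{k\neq0}D_k,\qquad D_k\coloneqq\nu\|\nabla_kf_k\|^2+k^2\|\nabla_k\phi_k\|^2.
\]

From now on we assume the hypotheses of Theorem \ref{quant}. They imply
\begin{equation}\label{sizes}
\|\omega_0(0)\|\leq c_0\nu^{1/2},\qquad\|\omega_{\neq}(0)\|^2\leq h\eps^2=\nu^{5/6+2\alpha}\leq\nu^{1+2\kappa}.
\end{equation}
The symbol $\lesssim$ hides absolute constants, and $C_\Psi\geq1$ depends only on an upper bound for $\|\Psi\|$. ``For small $\nu$'' means below a threshold that depends only on $\kappa$, $T$ and upper bounds for $\|\Phi\|,\|\Psi\|$. Our error term is
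\begin{equation}\label{error}
\Theta\coloneqq\nu^{-\kappa}h^2\eps^2=\nu^{1/3+2\alpha-\kappa},\qquad\text{so that}\quad\Theta\leq\nu^{1/2+\kappa}<c_0\nu^{1/2}\quad\text{for small }\nu.
\end{equation}
The theorems follow from two propositions.

\begin{proposition}\label{prop:avg}
For small $\nu$, equation \eqref{averaged} has a unique mild solution in $C([0,\sigma\wedge(T/\nu)];L^2)$, and on this interval
\[
\|\bar\omega_0(t)-e^{\nu t\partial_y^2}\omega_0(0)\|\leq\Theta.
\]
\end{proposition}

\begin{proposition}\label{prop:true}
For small $\nu$, there is an event of probability at least $1-\exp(-\nu^{-\kappa/4})$ on which $\sigma>T/\nu$ and
\[
\sup_{t\leq T/\nu}\|\omega_0(t)-e^{\nu t\partial_y^2}\omega_0(0)\|\leq\Theta.
\]
\end{proposition}

Section \ref{sec:energy} contains the estimates common to both. Sections \ref{sec:frozen} and \ref{sec:avg} prove Proposition \ref{prop:avg}, and Section \ref{sec:proof} proves Proposition \ref{prop:true} and the theorems. Appendix \ref{appA} states the textbook facts we use on existence and It\^o's formula, and Appendix \ref{appB} proves a product estimate. No estimate is imported from \cite{AB} or \cite{BHIW}.

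\section{The Energy and \textit{a priori} Estimates}\label{sec:energy}

\subsection{The Random Shear and the Total Enstrophy}

Let $M$ be a continuous local martingale with $M_0=0$, and let $\lambda,K>0$. The maximal inequality for the positive supermartingale $\exp(\lambda M-\frac{\lambda^2}2\langle M\rangle)$ gives
\begin{equation}\label{expmart}
\Pb\Big(\sup_{t\geq0}\big(M_t-\tfrac\lambda2\langle M\rangle_t\big)\geq K\Big)\leq e^{-\lambda K}.
\end{equation}

\begin{lemma}\label{crude}
For small $\nu$, $\Pb(\sigma\leq T/\nu)\leq\exp(-c_0^2\nu^{-1/3})$, and $\E\sup_{t\leq T/\nu}\|\omega_0\|^p\leq C_p$ for all $p\geq1$.
\end{lemma}

\begin{proof}
Since $\eps^2\leq\nu^{3/2}$, we may assume that $\nu^{5/3}\|\Phi\|^2+\eps^2\|\Psi\|^2\leq\nu^{4/3}$ and $\nu^{1/3}T\leq c_0^2$. Let $z$ be either $\|\W\|_{H^3}^2$ or $\|w-1\|^2$. Transport conserves the $L^2$ norm, so in both cases It\^o's formula and Poincar\'e's inequality give
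\[
dz\leq(-2\nu z+\nu^{4/3})\,dt+dM,\qquad d\langle M\rangle\leq4\nu^{4/3}z\,dt.
\]
By \eqref{expmart} with $\lambda=\nu^{-1/3}$,
\[
\Pb\Big(\sup_{t\leq T/\nu}z>z(0)+c_0^2+K\Big)\leq\exp(-K\nu^{-1/3}).
\]
Taking $z=\|\W\|_{H^3}^2$ and $K=c_0^2$ proves the first claim. The second follows by integrating the tails, since $z(0)\lesssim1$ and $\|\omega_0\|\leq\|w-1\|+\|\W\|_{H^3}$.
\end{proof}

\subsection{The Energy of the Fast Modes}

For $f\in\V$ we have $\|f_k\|^2=-\langle\nabla_k\phi_k,\nabla_kf_k\rangle$. Hence
\begin{equation}\label{interp}
|k|\,\|f_k\|^2\leq|k|\,\|\nabla_k\phi_k\|\,\|\nabla_kf_k\|\leq\tfrac h2D_k.
\end{equation}
This inequality replaces hypocoercivity. Next, $\|g\|_\infty^2\lesssim\|g\|^2+\|g\|\|g'\|\lesssim|k|^{-1}\|\nabla_kg\|^2$ for functions on $I$, and $k^2\|\nabla_k\phi_k\|^2+\|\nabla_k\phi_k'\|^2=\|f_k\|^2$. Therefore
\begin{equation}\label{sup}
\|k\phi_k\|_\infty\lesssim|k|^{-1/2}\min\{D_k^{1/2},\|f_k\|\},\qquad\|\phi_k'\|_\infty\lesssim|k|^{-1/2}\|f_k\|.
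\end{equation}
Let $G_k=(k^2-\partial_y^2)^{-1}$ with Dirichlet conditions, so that $\phi_k=-G_kf_k$. Its kernel is
\begin{equation}\label{green}
G_k(y,z)=\sum_{j\geq1}\frac{e_j(y)e_j(z)}{k^2+\lambda_j}=\frac{\cosh k(2-|y-z|)-\cosh k(y+z)}{2k\sinh2k}.
\end{equation}

\begin{lemma}\label{lemJ}
The operator $J_k$ is self-adjoint on $L^2(I)$, with norm at most $1$. It maps $H^1_0(I)$ to itself, and $\|\nabla_kJ_kg\|\leq4\|\nabla_kg\|$ there. For Lipschitz $F$, the operator $ik[F,J_k]$ has kernel
\begin{equation}\label{comm}
-\frac{k^2}\pi\,G_k(y,z)\,\frac{F(y)-F(z)}{y-z}.
\end{equation}
\end{lemma}

\begin{proof}
The terms of \eqref{defJ} are self-adjoint, and their norms sum to at most $|k|\int_0^\infty(k^2+\pi^2r^2/4)^{-1}dr=1$. Summing the commutators term by term gives \eqref{comm}.

By density, it remains to treat $g\in C_c^\infty(I)$, extended by zero. The series \eqref{green} converges in $C^{1/2}$, so it commutes with the principal value:
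\[
J_kg(y)=\frac{ik}\pi\,\mathrm{p.v.}\int_\R G_k(y,y-r)\,g(y-r)\,\frac{dr}r .
\]
This vanishes at $y=\pm1$. By \eqref{green}, $G_k(y,y-r)$ is Lipschitz in $r$, and its derivative in $y$ is the smooth function $-\sinh k(2y-r)/\sinh2k$. We may thus differentiate under the integral, and obtain
\[
(J_kg)'=J_k(g')-\frac{ik}{2\sinh2k}\Big(e^{ky}\Hi(e^{ky}g)-e^{-ky}\Hi(e^{-ky}g)\Big).
\]
The last term has norm at most $|k|e^{2|k|}\|g\|/\sinh2|k|\leq3|k|\|g\|$, which gives the bound.
\end{proof}

In particular $A$ is bounded on $L^2_{\neq}$ and on $\V$, and by \eqref{interp},
\begin{equation}\label{equiv}
\tfrac78\|f\|^2\leq\Ee(f)\leq\tfrac98\|f\|^2\leq h\D(f).
\end{equation}

\begin{lemma}\label{linear}
Let $\delta=1/120$. If the absolute constant $c_0$ is small enough, then
\begin{equation}\label{lin}
2\langle L_qf,Af\rangle\leq-4\delta\D(f)\qquad\text{for all }q\in\Q,\ f\in\V.
\end{equation}
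Moreover, for all $\zeta\in L^2(I)$ and $f,g\in\V$,
\begin{equation}\label{Bbound}
|\langle B_\zeta f,g\rangle|\lesssim\|\zeta\|\,\|f\|\,\|\nabla g\|.
\end{equation}
\end{lemma}

\begin{proof}
Write $q=\eta+\zeta$ as in the definition of $\Q$, and fix $k$. Let $\|g\|_*=\langle G_kg,g\rangle^{1/2}$. This is the norm dual to $\|\nabla_k\cdot\|$ on $H^1_0(I)$, and $\|f_k\|_*=\|\nabla_k\phi_k\|$. In either of these two norms, multiplication by a function $\chi$ has norm at most $\|\chi\|_\infty+\|\chi'\|_\infty$.

\emph{Viscosity.} By Lemma \ref{lemJ}, its contribution to \eqref{lin} is $-2\nu\,\mathrm{Re}\langle\nabla_kf_k,\nabla_kA_kf_k\rangle\leq-\nu\|\nabla_kf_k\|^2$.

\emph{Couette flow.} Transport by a real Lipschitz shear $F(y)$ contributes
\begin{equation}\label{transport}
2\,\mathrm{Re}\langle-ikFf_k,A_kf_k\rangle=\tfrac18\langle ik[F,J_k]f_k,f_k\rangle.
\end{equation}
For $F=y$ this equals $-\frac{k^2}{8\pi}\|\nabla_k\phi_k\|^2$, by \eqref{comm}.

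\emph{The smooth part $B_\eta$.} The sine series of $\eta$ can be written $\sum_\xi c_\xi e^{i\xi y}$, with $\xi\in\frac\pi2\Z$. By Cauchy-Schwarz, $\sum_\xi(1+|\xi|)^2|c_\xi|\lesssim\|\eta\|_{H^3}\lesssim c_0$. For $F=\I\eta$, the difference quotient in \eqref{comm} is $\int_0^1\eta(ry+(1-r)z)\,dr$. So \eqref{transport} equals
\[
-\frac{k^2}{8\pi}\sum_\xi c_\xi\int_0^1\big\langle G_k(e^{i(1-r)\xi y}f_k),\,e^{-ir\xi y}f_k\big\rangle\,dr,
\]
and its modulus is at most $k^2\|f_k\|_*^2\sum_\xi(1+|\xi|)^2|c_\xi|\lesssim c_0D_k$. Since $\|\eta\|_{C^2}\lesssim c_0$, the nonlocal term satisfies
\[
|\langle ik\eta'\phi_k,A_kf_k\rangle|\leq|k|\,\|\nabla_kA_k(\eta'\phi_k)\|\,\|f_k\|_*\lesssim c_0|k|\,\|\nabla_k\phi_k\|^2\leq c_0D_k.
\]

\emph{The rough part $B_\zeta$.} For any $\zeta\in L^2(I)$ and $g\in\V$, moving the derivative off $\zeta$ gives
\begin{align*}
|\langle(B_\zeta f)_k,g_k\rangle|&\leq|k|\,\|\I\zeta\|_\infty\|f_k\|\|g_k\|+|k|\,\|\zeta\|\,\|(\phi_k\overline{g_k})'\|\\
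&\lesssim|k|\,\|\zeta\|\,\big(\|f_k\|\|g_k\|+\|\nabla_k\phi_k\|\|\nabla_kg_k\|\big).
\end{align*}
This implies \eqref{Bbound}, because $|k|\|\nabla_k\phi_k\|\leq\|f_k\|$. For $g=Af$, Lemma \ref{lemJ} and \eqref{interp} bound it by a multiple of $h\|\zeta\|D_k\leq2c_0D_k$.

The four contributions sum to at most $-(\frac1{8\pi}-Cc_0)D_k$. Since $\frac1{8\pi}>4\delta$, this proves \eqref{lin} for small $c_0$.
\end{proof}

The self-interaction is controlled by the next lemma, which is proved in Appendix \ref{appB}.

\begin{lemma}\label{nonlinear}
For $s\in(1/2,1)$ and $f\in\V$, we have $|\langle b_{\neq}(f),Af\rangle|\leq C_s\nu^{-s}\|f\|\,\D(f)$.
\end{lemma}

\subsection{The Reynolds Stress and the Heat Equation}

By \eqref{taylor}, $R(f)=\sum_kik\phi_k\overline{\phi_k'}$ and $\partial_yR(f)=\sum_kik\phi_k\overline{f_k}$. Put $k\phi_k$ in $L^\infty$ using \eqref{sup}, and sum by Cauchy-Schwarz. This shows that $R$ maps $L^2_{\neq}$ to $H^1_0(I)$, with
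\begin{gather}
\|R(f)\|\lesssim\D(f),\qquad\|\partial_yR(f)\|\lesssim\|f\|\min\{\|f\|,\D(f)^{1/2}\},\label{stress}\\
\|\partial_y(R(f)-R(g))\|\lesssim\|f-g\|\,(\|f\|+\|g\|).\label{stresslip}
\end{gather}
The first bound in \eqref{stress} is the gain on which the proof rests: both factors in $R$ are velocities, so no power of $\nu$ is lost.

The response of the heat equation to a stress $F$ with values in $H^1_0(I)$ is
\[
\K F(t)\coloneqq\int_0^te^{\nu r\partial_y^2}\,\partial_y^2F(t-r)\,dr.
\]
Expanding in the basis $e_j$, we have for $g\in H^1_0(I)$
\begin{equation}\label{heat}
\|e^{\nu r\partial_y^2}\partial_y^2g\|\leq\min\{hr^{-1/2}\|g'\|,\ h^2r^{-1}\|g\|\}.
\end{equation}

\begin{lemma}\label{duhamel}
Let $\Lambda>0$, and let $F:[0,t]\to H^1_0(I)$ and $N:[0,t]\to[0,\infty]$ be measurable. Suppose that
\[
\|F\|\leq N,\qquad\|\partial_yF\|\leq\min\{\Lambda,\sqrt{\Lambda N}\},
\]
and that the integral of $N$ over any subinterval of length at most $h$ is at most $\Lambda$. Then $\|\K F(t)\|\lesssim h\Lambda\log(2+t)$.
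\end{lemma}

\begin{proof}
We split the range $0<r\leq t$ and use \eqref{heat}. For $r\leq1$ the integrand is at most $h\Lambda r^{-1/2}$, which contributes at most $2h\Lambda$. For $1<r\leq h$ it is at most $h\sqrt{\Lambda N/r}\leq h(\Lambda/r+N)$, which contributes at most $h\Lambda(\log(2+t)+1)$. For $nh<r\leq(n+1)h$, with $1\leq n\leq t$, it is at most $hN/n$, which contributes at most $h\Lambda/n$. Now sum over $n$.
\end{proof}

\section{Analysis of the Frozen Fast Process}\label{sec:frozen}

\begin{proposition}\label{prop:frozen}
For $q\in\Q$, equation \eqref{frozen} has a unique invariant probability measure $\mu_q$ on $L^2_{\neq}$. The mean stress $\bar R(q)\coloneqq\int R\,d\mu_q$ lies in $H^1_0(I)$, and
\begin{equation}\label{meanstress}
\|\bar R(q)\|\leq C_\Psi\eps^2,\qquad\|\partial_y\bar R(q)\|\leq C_\Psi h^{1/2}\eps^2.
\end{equation}
The map $\bar R$ is Lipschitz from $\Q\subset L^2(I)$ to $H^1_0(I)$, with a constant that may depend on $\nu$ and $\Psi$.
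\end{proposition}

\begin{proof}
By \eqref{Bbound}, $L_q$ generates a semigroup $S_q$ on $L^2_{\neq}$ (Appendix \ref{appA}). By \eqref{lin}, $\frac d{dt}\Ee(S_qf)\leq-4\delta\D(S_qf)$. With \eqref{equiv}, this shows that $S_q$ decays exponentially, uniformly in $q\in\Q$, and that
\begin{equation}\label{semigroup}
\int_0^\infty\D(S_q(t)f)\,dt\lesssim\|f\|^2.
\end{equation}
Every solution of \eqref{frozen} therefore converges in law to $\eps\int_0^\infty S_q(t)\Psi\,dW_t$. The law $\mu_q$ of this Gaussian variable is the unique invariant measure. If $(g_j)$ is an orthonormal basis of $L^2_{\neq}$, It\^o's isometry gives
\begin{equation}\label{isometry}
\int Q\,d\mu_q=\eps^2\sum_j\int_0^\infty Q(S_q(t)\Psi g_j)\,dt
\end{equation}
for every bounded quadratic map $Q$, such as $R$. By monotone convergence it also holds for $Q=\D$, which is diagonal in the Fourier-sine basis. Thus $\int\D\,d\mu_q\leq C_\Psi\eps^2$ by \eqref{semigroup}, and \eqref{meanstress} follows from \eqref{stress} and \eqref{equiv}.

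For $q,\tilde q\in\Q$, the difference $z=S_qf-S_{\tilde q}f$ solves $\partial_tz=L_qz+B_{q-\tilde q}S_{\tilde q}f$ with $z(0)=0$. By Lemma \ref{linear} and Young's inequality,
\[
\tfrac d{dt}\Ee(z)+2\delta\D(z)\lesssim\nu^{-1}\|q-\tilde q\|^2\|S_{\tilde q}f\|^2.
\]
Hence $\int_0^\infty\|z\|^2dt\leq C_\nu\|q-\tilde q\|^2\|f\|^2$. The Lipschitz bound now follows from \eqref{isometry}, \eqref{stresslip} and Cauchy-Schwarz in $t$.
\end{proof}

\section{Analysis of the Averaged Equation}\label{sec:avg}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Fix a path of $\W$, and let $\mathcal B$ be the closed ball of radius $2c_0\nu^{1/2}$ in $C([0,\sigma\wedge(T/\nu)];L^2(I))$. For $\zeta\in\mathcal B$, the path $\W+\zeta$ stays in $\Q$. Since $b_0=-\partial_y^2R$, the mild solutions of \eqref{averaged} in $\mathcal B$ are the fixed points of
\[
\Gamma\zeta(t)\coloneqq e^{\nu t\partial_y^2}\omega_0(0)+\K[\bar R(\W+\zeta)](t).
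\]
The path $\Gamma\zeta$ is continuous in $L^2$, because $\bar R$ is bounded in $H^1_0$. By \eqref{meanstress}, Lemma \ref{duhamel} applies to $F=\bar R(\W+\zeta)/C_\Psi$, with $N=\eps^2$ and $\Lambda=h\eps^2$. For small $\nu$ it gives
\begin{equation}\label{avgbound}
\|\Gamma\zeta(t)-e^{\nu t\partial_y^2}\omega_0(0)\|\leq C_\Psi h^2\eps^2\log(2+T/\nu)\leq\Theta.
\end{equation}
By \eqref{sizes} and \eqref{error}, $\Gamma$ maps $\mathcal B$ into its interior.

By \eqref{heat} and Proposition \ref{prop:frozen}, the Lipschitz constant of $\Gamma$ for the norm $\sup_te^{-\lambda t}\|\zeta(t)\|$ is at most $C_{\nu,\Psi}\int_0^\infty r^{-1/2}e^{-\lambda r}dr$. This is less than $1$ for large $\lambda$, so $\Gamma$ has a unique fixed point in $\mathcal B$. It is adapted, as a limit of Picard iterates, and it obeys \eqref{avgbound}. No continuous solution can leave $\mathcal B$, since \eqref{avgbound} applies up to the first time its norm equals $2c_0\nu^{1/2}$.
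\end{proof}

\begin{remark}\label{same}
Our $\bar X^\nu$ is the averaged process of \cite{AB}. Indeed, let $U=y+\I\W$ and $q=\W+\nu^{1/2+\beta}X$. If $Z$ solves \eqref{frozen}, then $\tilde Z_t=\nu^{-1/2-\alpha}Z_{\nu^{-1/3}t}$ solves $d\tilde Z=\nu^{-1/3}L_q\tilde Z\,dt+\Psi\,d\tilde W_t$, which is the frozen system of \cite{AB}. So their measure $\mu_\nu^{U,X}$ is the image of $\mu_q$ under $f\mapsto\nu^{-1/2-\alpha}f$. By \eqref{scaling}, equation \eqref{averaged} turns into their equation
\[
\partial_t\bar X^\nu=\nu^\gamma\partial_y^2\bar X^\nu-\nu^{\gamma/2-1/6}\int b_0\,d\mu_\nu^{U,\bar X^\nu}.
\]
Under their hypotheses we also recover their regularity. Since $|\partial_x|^m$ commutes with $S_q$, \eqref{semigroup} and \eqref{isometry} give $\int\D(|\partial_x|^mf)\,\mu_q(df)<\infty$, so $\mu_q$ is carried by $\Hh$. Since $\|\partial_y^2R(f)\|\lesssim\|f\|\|\nabla f\|$, the forcing in \eqref{averaged} is bounded in $L^2$ for fixed $\nu$. Hence $\bar X^\nu$ is continuous in $H^1_0$ when $X_0^\nu\in H^1_0$.
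\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Proof of the Key Proposition}

\begin{proof}[Proof of Proposition \ref{prop:true}]
Write $f=\omega_{\neq}$, $\Ee=\Ee(f)$ and $\D=\D(f)$. Set $\Lambda=\nu^{-\kappa/2}h\eps^2$ and
\[
\tau\coloneqq\sigma\wedge(T/\nu)\wedge\inf\big\{t\geq0:\ \|\omega_0(t)\|\geq2c_0\nu^{1/2}\ \text{ or }\ \|f(t)\|^2\geq\nu^{1+\kappa}\big\}.
\]
Up to time $\tau$ we have $\W+\omega_0\in\Q$. Also, Lemma \ref{nonlinear} with $s=\frac12+\frac\kappa4$ gives $2|\langle b_{\neq}(f),Af\rangle|\leq C_\kappa\nu^{\kappa/4}\D\leq\delta\D$ for small $\nu$. By It\^o's formula \eqref{ito}, \eqref{lin} and \eqref{equiv}, on $[0,\tau]$,
\begin{equation}\label{energy}
d\Ee+3\delta\D\,dt\leq C_\Psi\eps^2dt+dM,\qquad d\langle M\rangle=4\eps^2\|\Psi^*Af\|^2dt\leq C_\Psi h\eps^2\D\,dt.
\end{equation}

We localize \eqref{energy} to windows of length $h$. For $1\leq n\leq\lceil Th\rceil$, let $\rho_n(t)=e^{\delta(t/h-n)}$. On $[0,nh]$ this weight is at most $1$, and its integral is at most $h/\delta$. Moreover $\rho_n'\Ee\leq\delta\rho_n\D$ by \eqref{equiv}. Using \eqref{sizes} for the initial energy, we get for $t\leq\tau\wedge nh$
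\[
\rho_n(t)\Ee(t)+2\delta\int_0^t\rho_n\D\,dr\leq C_\Psi h\eps^2+M_t^n,\qquad M^n_t\coloneqq\int_0^{t\wedge\tau\wedge nh}\rho_n\,dM,
\]
and $\langle M^n\rangle_t\leq C_\Psi h\eps^2\int_0^t\rho_n\D\,dr$. Apply \eqref{expmart} to each $M^n$, with $\lambda=2\delta/(C_\Psi h\eps^2)$ and $K=\Lambda$, and recall Lemma \ref{crude}. Outside an event of probability at most
\[
(Th+1)\exp(-2\delta\nu^{-\kappa/2}/C_\Psi)+\exp(-c_0^2\nu^{-1/3}),
\]
we have $\sigma>T/\nu$, and $M^n_t\leq\Lambda+\delta\int_0^t\rho_n\D\,dr$ for all $n$ and all $t\leq\tau\wedge nh$. For small $\nu$ this probability is at most $\exp(-\nu^{-\kappa/4})$. The rest of the proof takes place outside this event and is deterministic.

Given $t\in(0,\tau]$, take $n=\lceil t/h\rceil$. Then $\rho_n\geq e^{-2\delta}$ on $[t-h,t]$, so
\begin{equation}\label{window}
\|f(t)\|^2+\int_{(t-h)_+}^t\D\,dr\leq C_\Psi\Lambda.
\end{equation}
The first equation of \eqref{system} reads $\omega_0(t)=e^{\nu t\partial_y^2}\omega_0(0)+\K[R(f)](t)$. By \eqref{stress} and \eqref{window}, Lemma \ref{duhamel} applies to $F=R(f)$, with $N=C\D$ and with $C_\Psi\Lambda$ in place of $\Lambda$. Hence, for small $\nu$ and all $t\leq\tau$,
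\begin{equation}\label{close}
\|\omega_0(t)-e^{\nu t\partial_y^2}\omega_0(0)\|\leq C_\Psi h\Lambda\log(2+T/\nu)\leq\Theta.
\end{equation}
By \eqref{sizes} and \eqref{error}, it follows that $\|\omega_0(\tau)\|<2c_0\nu^{1/2}$. By \eqref{sizes} and \eqref{window}, $\|f(\tau)\|^2\leq C_\Psi\nu^{1+3\kappa/2}<\nu^{1+\kappa}$ for small $\nu$. The paths are continuous in $L^2$, so $\tau=\sigma\wedge(T/\nu)=T/\nu$, and \eqref{close} is the claim.
\end{proof}

\subsection{The Rate of Convergence}

\begin{proof}[Proof of Theorem \ref{quant}]
Rescaled times in $[0,T]$ correspond to original times at most $T\nu^{\gamma-1}\leq T/\nu$. On the event of Proposition \ref{prop:true}, the two propositions and \eqref{scaling} give
\[
\sup_{t\leq T}\|X_t^\nu-\bar X_t^\nu\|\leq2\nu^{-1/2-\beta}\Theta=2\nu^{\frac16-\frac\gamma2-\kappa}.
\]
On the complement we use $\|\bar\omega_0\|\leq2c_0\nu^{1/2}$, Lemma \ref{crude} and Cauchy-Schwarz. Its contribution to the left side of \eqref{rate} is at most
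\[
C_p\,\nu^{-1/2-\beta}\exp\big(-\nu^{-\kappa/4}/(2p)\big)\leq C(p,\kappa,\beta)\,\nu.
\]
This proves \eqref{rate}. The same argument applies with the heat flow in place of $\bar X^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qual} and Corollary \ref{cor}]
In Theorem \ref{qual}, the conditions \eqref{data} hold once $\nu$ is small enough. Since $\gamma<1/3$, we may apply Theorem \ref{quant} with $\kappa<\frac16-\frac\gamma2$. In Corollary \ref{cor}, \eqref{data} holds because $\alpha'/2\leq\beta$ and $\alpha'/4\leq1/12$. Since $\alpha>1/6$, we may apply Theorem \ref{quant} with $\kappa=1/12$ and $p=1$.
\end{proof}

\appendix

\section{Appendix: Well-Posedness and It\^o's Formula}\label{appA}

We use two standard results, both at fixed $\nu$. Let $\mathsf V\subset\mathsf L\subset\mathsf V^*$ be a Gelfand triple of separable Hilbert spaces. Let $\widetilde W$ be a cylindrical Wiener process, and let $\Sigma$ be a Hilbert-Schmidt operator into $\mathsf L$.

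\medskip\noindent\emph{Existence and uniqueness} \cite[Theorem 5.1.3]{LR}. Suppose that $F:\mathsf V\to\mathsf V^*$ is continuous and that, for some $c,C>0$ and all $f,g\in\mathsf V$,
\begin{gather*}
\langle F(f),f\rangle\leq-c\|f\|_{\mathsf V}^2+C\|f\|_{\mathsf L}^2,\qquad\|F(f)\|_{\mathsf V^*}\leq C\|f\|_{\mathsf V}(1+\|f\|_{\mathsf L}),\\
\langle F(f)-F(g),f-g\rangle\leq C(1+\|g\|_{\mathsf V}^2)\|f-g\|_{\mathsf L}^2.
\end{gather*}
Then, for each datum in $\mathsf L$, the equation $df=F(f)\,dt+\Sigma\,d\widetilde W_t$ has a unique adapted solution with paths in $C([0,\infty);\mathsf L)\cap L^2_{loc}([0,\infty);\mathsf V)$.

\medskip
The equation for $w-1$ has this form, with $\mathsf V=H^1_0$, $\mathsf L=L^2$ and $F(f)=\nu\Delta f-y\partial_xf-u_f\cdot\nabla f$, where $u_f=\nabla^\perp\Delta^{-1}f$. The hypotheses follow from
\[
\langle u_f\cdot\nabla g,g\rangle=0,\qquad|\langle u_f\cdot\nabla g,\psi\rangle|\leq\|u_f\|_{L^4}\|\nabla g\|\|\psi\|_{L^4}\lesssim\|f\|\|\nabla g\|\|\nabla\psi\|.
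\]
The result also applies to the equation for $(-\partial_y^2)^{3/2}\W$, so $\W$ is continuous in $H^3$. By \eqref{Bbound}, it applies to $F=L_q$ on $\V$ for any $q\in L^2(I)$. With $\Sigma=0$ this defines the semigroup $S_q$.

\medskip\noindent\emph{It\^o's formula} (\cite[Theorem 4.2.5]{LR}, after localization). Suppose that $df=F_t\,dt+\Sigma\,d\widetilde W_t$ with $f(0)\in\mathsf L$, where $f$ and $F$ are progressively measurable, with paths in $L^2_{loc}\mathsf V$ and $L^2_{loc}\mathsf V^*$ respectively. Then
\[
d\|f\|_{\mathsf L}^2=\big(2\langle F_t,f\rangle+\|\Sigma\|_{HS}^2\big)dt+2\langle f,\Sigma\,d\widetilde W_t\rangle.
\]

By Lemma \ref{lemJ}, $A$ is self-adjoint and bounded on $L^2_{\neq}$ and $\V$, and hence also on $\V^*$. We may therefore apply the formula to $(1\pm A)f$ and subtract. For $df=F_t\,dt+\eps\Psi\,dW_t$ this gives
\begin{equation}\label{ito}
d\Ee(f)=\big(2\langle F_t,Af\rangle+\eps^2\,\mathrm{Tr}(\Psi^*A\Psi)\big)dt+2\eps\langle Af,\Psi\,dW_t\rangle.
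\end{equation}

\section{Appendix: Estimate on the Self-Interaction}\label{appB}

\begin{proof}[Proof of Lemma \ref{nonlinear}]
Since $Af$ has mean zero in $x$, we have $\langle b_{\neq}(f),Af\rangle=\langle\phi_yf_x-\phi_xf_y,Af\rangle$.

We start with the second term. By \eqref{sup} and $\|f_k\|\leq h|k|^{-1}D_k^{1/2}$,
\[
\|\phi_x\|_\infty\lesssim\sum_k|k|^{-1/2}\min\{1,h/|k|\}D_k^{1/2}\leq h^{2s-1}\sum_k|k|^{1/2-2s}D_k^{1/2}\leq C_sh^{2s-1}\D(f)^{1/2}.
\]
As $\|f_y\|\leq h\D(f)^{1/2}$ and $h^{2s}=\nu^{-s}$, the term $\langle\phi_xf_y,Af\rangle$ satisfies the required bound.

For the first term, \eqref{sup} gives
\[
|\langle\phi_yf_x,Af\rangle|\lesssim\sum_{k=l+n}|l|^{-1/2}|n|\,\|f_l\|\|f_n\|\|f_k\|,
\]
where $k,l,n\neq0$. If $|n|\leq2|l|$, then $|l|^{-1/2}|n|\lesssim|n|^{1/2}$. Otherwise $|l|\leq|k|$ and $|n|\leq2|k|$, so $|l|^{-1/2}|n|\lesssim|n|^{1/2}(|k|/|l|)^{1/2}$. In both cases
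\[
|l|^{-1/2}|n|\lesssim|n|^s|k|^s\big(|k|^{-s}+|l|^{-s}\big).
\]
The sequence $(|k|^{-s})$ is square summable. Young's convolution inequality and Cauchy-Schwarz therefore bound the sum by $C_s\|f\|\sum_k|k|^{2s}\|f_k\|^2$. Finally, interpolating between $|k|\|f_k\|^2\leq hD_k$ and $k^2\|f_k\|^2\leq h^2D_k$ gives $|k|^{2s}\|f_k\|^2\leq\nu^{-s}D_k$.
\end{proof}

\end{document}
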